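\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Hold}{\operatorname{Hold}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\title[Typical random maximizing measures]{Typical maximizing measures of random hyperbolic systems are random fixed points.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a random dynamical system with a Lipschitz shadowing property, driven by any non-atomic ergodic system. Examples are random maps which expand on average and random affine maps of a torus with non-zero Lyapunov exponents. We prove that a generic, and also a prevalent, random potential has a unique maximizing measure, and that this measure is carried by a random fixed point. This holds in every H\"older class and in every class $C^r$, $1\le r\le\infty$, in all dimensions. It proves the random versions of the conjectures of Yuan--Hunt and Hunt--Ott for these systems.

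For an arbitrary random system we give a necessary and sufficient condition for the generic statement. We apply the method to kicked Tonelli Lagrangians and obtain a unique global minimizer for typical stationary forcing, with no independence or mixing assumption.
\end{abstract}

\maketitle

\section*{Introduction.}

Let $\theta$ be an invertible ergodic transformation of a standard probability space $(\Om,\PP)$. Let $(X,d)$ be a compact metric space of diameter at most $1$, and let $T_\om:X\to X$ be H\"older maps which depend measurably on $\om$. Write
$$
F(\om,x)=(\theta\om,T_\om x),\qquad T^n_\om=T_{\theta^{n-1}\om}\circ\cdots\circ T_\om ,
$$
and let $\cM$ be the set of $F$-invariant probabilities whose marginal on $\Om$ is $\PP$. A {\it potential\/} is an element $f$ of $L^1(\Om,C(X))$. We study its {\it maximizing measures}, which are the measures attaining
$$
m(f)=\max\Bigl\{\int f\,d\mu\ \Big|\ \mu\in\cM\Bigr\}.
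$$
A {\it random fixed point\/} is a measurable map $\psi:\Om\to X$ such that $T_\om\psi(\om)=\psi(\theta\om)$ almost everywhere. Up to a null set, it is a random periodic orbit of period one in the sense of \cite{HLL}, \cite{CLTZ}. Its graph carries exactly one measure $\mu_\psi\in\cM$. Let $\cG$ be the set of potentials which have a unique maximizing measure, of the form $\mu_\psi$.

When $\Om$ is a point and $T$ is hyperbolic, Hunt and Ott \cite{HO} and Yuan and Hunt \cite{YH} conjectured that a typical regular potential is maximized on a periodic orbit. The first conjecture refers to measure and the second to Baire category. After the partial result of Contreras, Lopes and Thieullen \cite{CLT}, the topological conjecture was proved by Contreras \cite{Co} for Lipschitz potentials and expanding maps. Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} extended it to H\"older and $C^1$ potentials on hyperbolic sets. Prevalence was proved by Gao, Shen and Zhang \cite{GSZ} for smooth potentials and analytic expanding maps of the circle, and by Hao, Koval and Li \cite{HKL} for Lipschitz potentials on subshifts of finite type.

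The random theory is developed by Cheng, Li, Tang and Zhang in \cite{CLTZ}. They prove that a generic potential in $L^1(\Om,C(X))$ has a unique maximizing measure. They also introduce the H\"older and smooth spaces used below, and name as their ultimate goal the extension of typical periodic (or zero entropy) optimization to random systems. This is the problem treated here.

Our hyperbolicity assumption is the following.

\medskip
\noindent{\bf Shadowing Property.}
{\it There are $0<\lambda<1$ and a measurable function $C:\Om\to(0,\infty)$ such that, for almost every $\om$ and every finite sequence $x_0,\dots,x_n$ in $X$, some $z\in X$ satisfies}
\begin{equation}\label{E:S}
d(T^j_\om z,x_j)\le\sum_{i=0}^{n-1}C(\theta^i\om)\,\lambda^{|i-j|}\,d(T_{\theta^i\om}x_i,x_{i+1}),
\qquad 0\le j\le n .
\end{equation}

No integrability of $C$ is required. In \S\ref{SHADOW} we check this property for maps which expand on average, for affine maps of a torus with non-zero Lyapunov exponents, and for mixing uniformly hyperbolic systems.

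We assume throughout that there is an injective Lipschitz map $\Phi:X\to\R^q$, and we normalize it so that $|\Phi|\le1$. Subshifts have such a map. On a manifold we take a smooth embedding. Let $\cB$ be $L^\infty(\Om)$. If $\Om$ is a compact metric space and $\PP$ is a Borel measure of full support, we also allow $\cB=C(\Om)$. A completely metrizable topological vector space $\cE$, continuously included in $L^1(\Om,C(X))$, is {\it admissible\/} if
$$
\xi\longmapsto \ip{\xi(\om)}{\Phi(x)}
$$
maps $\cB^q$ continuously into $\cE$. Write $\Hold_\alpha$ for the $\alpha$-H\"older seminorm and $f_\om=f(\om,\cdot)$. A potential is {\it H\"older\/} if $\int\Hold_\alpha(f_\om)\,d\PP<\infty$ for some $0<\alpha\le1$.

Denote by $L^p(\Om,C^r)$ the space of potentials for which $\om\mapsto\|f_\om\|_{C^r}$ belongs to $L^p$. Here $1\le p\le\infty$ and $r>0$. For $r\le 1$ we may use the H\"older norm, and for $r\ge1$ the usual norm on a closed manifold. For $r=\infty$ we take the intersection of these spaces. All of them are admissible spaces of H\"older potentials, and so are the spaces $C(\Om,C^r)$.

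A Borel set $S\subset\cE$ is {\it prevalent\/} \cite{HSY} if there is a compactly supported probability $Q$ on $\cE$ such that $Q\{g\,|\,f+g\in S\}=1$ for every $f\in\cE$. Prevalent sets are dense. Our main result is

\medskip
\noindent{\bf Theorem A.}
{\it Suppose that $\PP$ is non-atomic and that the shadowing property holds. Let $\cE$ be an admissible space of H\"older potentials. Then $\cG\cap\cE$ is residual and prevalent in $\cE$. Moreover,
\begin{itemize}
\item[{\rm[1]}] $\cG$ is residual in $L^1(\Om,C(X))$.
\item[{\rm[2]}] The H\"older space $L^\infty(\Om,C^\alpha)$, $0<\alpha\le1$, has an open and dense subset, contained in $\cG$, on which the maximizing random fixed point is locally constant.
\end{itemize}}
\medskip

If $\PP$ has an atom, then $\Om$ is a finite cycle and we are back in the deterministic problem, about which we prove nothing new. Theorem A covers every other ergodic base. Item [1] contrasts with \cite[Theorem 6.1]{CLTZ}, where, for an atomic base with dense periodic measures, the generic maximizing measure has full support on each fibre.

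If the perturbation is an independent noise, there are no exceptional potentials, and the noise may be as weak as we wish. In the next theorem $\Om$ may be a point.

\medskip
\noindent{\bf Theorem B.}
{\it Suppose that the shadowing property holds and that $f$ is any H\"older potential. Let $\nu$ be an absolutely continuous probability on $\R^q$ whose support is compact and has non-empty interior. Replace the base by $(\Om\times(\R^q)^\Z,\PP\times\nu^\Z)$, with the shift acting on the second factor. Then the potential
$$
(\om,s,x)\longmapsto f(\om,x)+\ip{s_0}{\Phi(x)}
$$
has a unique maximizing measure, and it is carried by a random fixed point.}
\medskip

For the generic statement we can say exactly when it holds, without any hyperbolicity.

\medskip
\noindent{\bf Theorem C.}
{\it Let $\cE$ be admissible for $\cB=L^\infty(\Om)$ and dense in $L^1(\Om,C(X))$. Then $\cG\cap\cE$ is residual in $\cE$ if and only if $\cM$ is the closed convex hull of the measures $\mu_\psi$.}
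\medskip

Theorem A allows any smoothness in $x$, and measurable or continuous dependence on $\om$. It does not extend to very smooth dependence on $\om$.

\medskip
\noindent{\bf Proposition D.}
{\it Let $\theta$ be a Diophantine rotation of $S^1=\R/\Z$ and let $T_\om x=2x$ on $S^1$. For $k$ large there is a non-empty open set in $C^k(S^1,\operatorname{Lip}(S^1))$ on which the unique maximizing measure has two atoms on almost every fibre.}
\medskip

The proof of Theorem A starts by replacing the condition of being an orbit by a penalty, as in Su and Thieullen \cite{ST}. Maximizing measures are then carried by the ground states of a chain with nearest neighbour interaction. A weak random field produces rare windows in which any two ground states come close. We find these windows with the farthest point argument of Straszewicz's theorem \cite[Theorem 18.6]{R}. That theorem was used for generic uniqueness in \cite{Ma} and \cite{CLT}. Exchanging two ground states between such windows shows that the position at time $0$ is an almost monotone function of the field at time $0$. We conclude by a quantitative form of the fact that monotone operators are single valued almost everywhere (cf.\ \cite{Z}). For related uses of convexity see Aizenman and Wehr \cite{AW} on random fields and Morris \cite{Mo} on prevalent uniqueness. The estimate we obtain is uniform in the potential, and this is what gives prevalence.

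\bigskip
\noindent{\bf Kicked Lagrangians.}
\medskip

Let $L$ be a Tonelli Lagrangian on a closed connected manifold $X$. Let $A(x,y)$ be the least action of a curve which goes from $x$ to $y$ in time one. Given a potential $V$, a {\it global minimizer\/} at $\om$ is a sequence $(x_j)_{j\in\Z}$ for which the formal sum
$$
\sum_j\bigl[A(x_j,x_{j+1})-V(\theta^j\om,x_j)\bigr]
$$
cannot be decreased by changing finitely many terms of the sequence.

Uniqueness of the global minimizer was proved by E, Khanin, Mazel and Sinai \cite{EKMS} on the circle and by Iturriaga and Khanin \cite{IK} in higher dimensions, for forcing which is independent in time. The use of rare favourable stretches of the forcing, and of the almost everywhere differentiability of the minimal action, goes back to these papers. The next theorem needs no independence. It is a random counterpart, in every smoothness class, of Ma\~n\'e's conjecture \cite{Ma} on generic Lagrangians.

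\medskip
\noindent{\bf Theorem A1.}
{\it Suppose that $\PP$ is non-atomic and let $\cE$ be an admissible space of H\"older potentials. For $V$ in a residual and prevalent subset of $\cE$, almost every $\om$ has exactly one global minimizer.}
\medskip

Theorem C is proved in \S\ref{RESIDUAL}. In \S\ref{SHADOW} we give the examples and introduce the penalty. In \S\ref{GROUND} we relate maximizing measures to ground states. The main estimate is in \S\ref{PIN}. Theorems A and B are proved in \S\ref{PREVALENT}, Proposition D in \S\ref{SMOOTH}, and Theorem A1 in \S\ref{KICK}.

\section{Residual sets of potentials.}\label{RESIDUAL}

We endow $\cM$ with the narrow topology, which is the weakest one making $\mu\mapsto\int f\,d\mu$ continuous for every potential $f$. We shall use two known facts. First, $\cM$ is non-empty, convex, compact and metrizable (see \cite{Ar}, \cite{Cr} and \cite[\S2.1]{CLTZ}). In particular the set $\cM(f)$ of maximizing measures is non-empty and compact. Second, for every potential $f$,
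\begin{equation}\label{E:Mn}
\lim_{n\to\infty}\frac1n\,\max_{z\in X}\sum_{j=0}^{n-1}f(F^j(\om,z))=m(f)\qquad\text{for almost every }\om .
\end{equation}
Indeed, the limit exists and is constant by Kingman's theorem, and its value is given by \cite[Proposition 3.2]{CLTZ}.

Define
$$
\Delta(f)=\inf_\psi\ \max_{\mu\in\cM(f)}\int d(x,\psi(\om))\,d\mu(\om,x),
$$
where the infimum is over all measurable maps $\psi:\Om\to X$.

\begin{Lemma}\label{L:Gdelta}
The function $\Delta$ is upper semicontinuous on $L^1(\Om,C(X))$, and $\cG=\{\Delta=0\}$. In particular $\cG$ is a $G_\delta$ set.
\end{Lemma}

\noindent{\bf Proof:}
If $f_n\to f$ and $\mu_n\in\cM(f_n)$, then every limit of a subsequence of $\mu_n$ is in $\cM(f)$. The function $d(x,\psi(\om))$ is a potential. Hence, for fixed $\psi$, the maximum above is upper semicontinuous in $f$, and so is the infimum $\Delta$.

Clearly $\Delta=0$ on $\cG$. Conversely, if $\Delta(f)=0$, choose $\psi_n$ such that $\int d(x,\psi_n(\om))\,d\mu\le2^{-n}$ for all $\mu\in\cM(f)$. For each such $\mu$ we have $\psi_n(\om)\to x$ at $\mu$-almost every $(\om,x)$. So $\psi=\lim\psi_n$ exists $\PP$-almost everywhere, and its graph carries every maximizing measure. By invariance, $\psi$ is a random fixed point. \qed

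\medskip
\noindent{\bf Proof of Theorem C:}
By the Hahn--Banach theorem, $\cM$ is the closed convex hull of the measures $\mu_\psi$ if and only if
\begin{equation}\label{E:hull}
m(f)=\sup_\psi\int f\,d\mu_\psi\qquad\text{for every potential }f .
\end{equation}
If $\cG\cap\cE$ is residual, this equality holds on a dense subset of $L^1(\Om,C(X))$. Both sides are $1$-Lipschitz in $f$, so it holds everywhere.

Now assume \eqref{E:hull}. Let $f\in\cE$ and $\e,\eta>0$. Choose a random fixed point $\psi$ such that $\mu_\psi$ maximizes $f+\frac\e2|\Phi|^2$ up to an error $\eta$. Put
$$
g=f+\e\ip{\Phi\circ\psi}{\Phi}
=\bigl(f+\tfrac\e2|\Phi|^2\bigr)-\tfrac\e2|\Phi-\Phi\circ\psi|^2+\tfrac\e2|\Phi\circ\psi|^2 .
$$
The last term depends only on $\om$. Thus, for $\mu\in\cM(g)$,
$$
0\le\int g\,d\mu-\int g\,d\mu_\psi\le\eta-\frac\e2\int|\Phi(x)-\Phi(\psi(\om))|^2\,d\mu .
$$
Taking $\e$ small puts $g$ in a given neighbourhood of $f$ in $\cE$, whatever $\psi$ is. Since $\Phi^{-1}$ is uniformly continuous on $\Phi(X)$, taking $\eta$ small then makes $\Delta(g)$ as small as we wish. So the open sets $\{\Delta<1/n\}\cap\cE$ are dense in $\cE$. \qed

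\section{Shadowing and the penalty.}\label{SHADOW}

Given $\om$ and $x_0,\dots,x_n$, write $T_i=T_{\theta^i\om}$ and $e_i=d(T_ix_i,x_{i+1})$. The sequence is a {\it $\delta$-pseudo-orbit\/} if $e_i\le\delta$ for all $i$.

\begin{Lemma}\label{L:examples}
The shadowing property holds in each of the following cases.
\begin{itemize}
\item[{\rm[1]}] $X$ is a closed connected Riemannian manifold and the $T_\om$ are $C^1$ local diffeomorphisms. The function $\kappa(\om)=\max_x\|(D_xT_\om)^{-1}\|$ satisfies $\log\kappa\in L^1$ and $\int\log\kappa\,d\PP<0$.
\item[{\rm[2]}] $X=\R^k/\Z^k$ and $T_\om x=B_\om x+b_\om$, where $B_\om\in GL(k,\Z)$, $\log\|B_\om^{\pm1}\|\in L^1$, and no Lyapunov exponent is zero.
\item[{\rm[3]}] There are $\delta>0$ and $N$ such that \eqref{E:S} holds, with constant $C$, for all $\delta$-pseudo-orbits, and such that for almost every $\om$ any two points are joined by a $\delta$-pseudo-orbit with $N$ steps.
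\end{itemize}
\end{Lemma}

The hypotheses of item [3] hold for a mixing subshift of finite type and for a mixing locally maximal hyperbolic set. See \cite{ST} for this form of the shadowing lemma.

\medskip
\noindent{\bf Proof:}
[1] Fix $\lambda$ with $\exp\int\log\kappa\,d\PP<\lambda<1$. By Birkhoff's theorem,
$$
C(\om)=\sup_{l\ge0}\lambda^{-l}\,\kappa(\om)\,\kappa(\theta^{-1}\om)\cdots\kappa(\theta^{-l}\om)
$$
is finite almost everywhere. Put $z_n=x_n$. Given $z_{j+1}$, lift a shortest path from $T_jx_j$ to $z_{j+1}$ through the covering $T_j$, starting at $x_j$. Its endpoint $z_j$ satisfies $T_jz_j=z_{j+1}$ and
$$
d(z_j,x_j)\le\kappa(\theta^j\om)\,\bigl[e_j+d(z_{j+1},x_{j+1})\bigr].
$$
Hence $d(z_j,x_j)\le\sum_{i\ge j}\kappa(\theta^j\om)\cdots\kappa(\theta^i\om)\,e_i$, which gives \eqref{E:S} for $z=z_0$.

[2] Let $B^l_\om$, $l\in\Z$, be the cocycle generated by $B_\om$, and let $P^s_\om$, $P^u_\om$ be the stable and unstable Oseledets projections. There are $\lambda<1$ and a finite measurable function $C_0$ such that $\|B^l_\om P^s_\om\|$ and $\|B^{-l}_\om P^u_\om\|$ are at most $C_0(\om)\lambda^l$ for $l\ge0$. Write $x_{i+1}=T_ix_i+v_i$ with $|v_i|=e_i$, and put
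$$
w_j=-\sum_{0\le i<j}B^{j-i-1}_{\theta^{i+1}\om}P^s_{\theta^{i+1}\om}v_i
+\sum_{j\le i<n}B^{j-i-1}_{\theta^{i+1}\om}P^u_{\theta^{i+1}\om}v_i .
$$
Then $w_{j+1}=B_{\theta^j\om}w_j-v_j$, so $x_j+w_j$ is an orbit. This gives \eqref{E:S} with $C(\om)=C_0(\theta\om)/\lambda$.

[3] Prolong the sequence by a true orbit so that $N$ divides $n$, and cut it into blocks of $N$ steps. In each block which has an error $e_i>\delta$, replace the interior points by a $\delta$-pseudo-orbit with the same ends. In that block the new errors are less than $e_i$, and the points have moved by at most $1\le e_i/\delta$. An orbit which shadows the new sequence satisfies \eqref{E:S} for the old one, with the constant $(NC+\delta^{-1})\lambda^{-N}$. \qed

\medskip
Assume now the shadowing property. Let $0<\alpha\le1$ and let $\ell\ge0$ be an integrable function on $\Om$. Define
\begin{equation}\label{E:K}
K(\om)=C(\om)^\alpha\sum_{j\in\Z}\lambda^{\alpha|j|}\,\ell(\theta^j\om).
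\end{equation}
The series is integrable, so $K$ is finite almost everywhere. For a potential $f$ with $\Hold_\alpha(f_\om)\le\ell(\om)$, put
\begin{equation}\label{E:hf}
h^f_\om(x,y)=f(\om,x)-K(\om)\,d(T_\om x,y)^\alpha .
\end{equation}
This is a H\"older function on $X\times X$.

\begin{Lemma}\label{L:penalty}
For almost every $\om$ and every sequence $x_0,\dots,x_n$,
$$
\sum_{j=0}^{n-1}h^f_{\theta^j\om}(x_j,x_{j+1})\le\max_{z\in X}\sum_{j=0}^{n-1}f(F^j(\om,z)).
$$
\end{Lemma}

\noindent{\bf Proof:}
Take $z$ as in \eqref{E:S}. Since $t\mapsto t^\alpha$ is subadditive,
\begin{align*}
\sum_{j=0}^{n-1}\bigl[f(\theta^j\om,x_j)-f(\theta^j\om,T^j_\om z)\bigr]
&\le\sum_{j=0}^{n-1}\ell(\theta^j\om)\sum_{i=0}^{n-1}C(\theta^i\om)^\alpha\lambda^{\alpha|i-j|}e_i^\alpha\\
&\le\sum_{i=0}^{n-1}K(\theta^i\om)\,e_i^\alpha .
\end{align*}
\qed

\section{Ground states.}\label{GROUND}

A {\it chain\/} is a sequence $h=(h_j)_{j\in\Z}$ in $C(X\times X)$. A {\it field\/} is a sequence $s=(s_j)_{j\in\Z}$ in $\R^q$. If $x,y\in X^\Z$ differ at finitely many sites, the {\it gain\/} of $y$ over $x$ is the finite sum
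$$
\sum_j\bigl[h_j(y_j,y_{j+1})-h_j(x_j,x_{j+1})+\ip{s_j}{\Phi(y_j)-\Phi(x_j)}\bigr].
$$
Let $G_R(h,s)$ be the set of $x\in X^\Z$ for which no change at the sites in $[-R,R]$ has positive gain. It depends on the field only through the $s_j$ with $|j|\le R$. These sets are non-empty and compact, and they decrease with $R$. The elements of
$$
G(h,s)=\bigcap_RG_R(h,s)
$$
are the {\it ground states}. Put
$$
D_R(h,s)=\diam\{\Phi(x_0)\,|\,x\in G_R(h,s)\},
$$
and define $D(h,s)\le D_R(h,s)$ in the same way from $G(h,s)$. The conditions $x\in G_R(h,s)$ and $x\in G(h,s)$ are closed in $(x,h,s)$ for the product topology. Hence $D_R$ and $D$ are upper semicontinuous, and in particular Borel.

A {\it random coupling\/} is a measurable map $\om\mapsto h_\om\in C(X\times X)$. It defines the chains $h(\om)=(h_{\theta^j\om})_j$. Likewise a measurable map $\xi:\Om\to\R^q$ defines the fields $s^\xi(\om)=(\xi(\theta^j\om))_j$. Since $\PP$ is invariant and $\Phi$ is injective, we have $D(h(\om),s^\xi(\om))=0$ almost everywhere if and only if almost every $\om$ has exactly one ground state.

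\begin{Proposition}\label{P:ground}
Assume the shadowing property, and let $f$ and $h^f$ be as in \eqref{E:hf}. If $G(h^f(\om),0)$ is a single point for almost every $\om$, then $f\in\cG$.
\end{Proposition}

\noindent{\bf Proof:}
Let $\mu\in\cM(f)$ and let $\hat\mu$ be its natural extension. This is a probability on $\Om\times X^\Z$, invariant under the product $\hat F$ of $\theta$ and the shift. Under $\hat\mu$ the pair $(\om,x_0)$ has law $\mu$, and $x_{j+1}=T_{\theta^j\om}x_j$ for all $j$. We claim that $x\in G(h^f(\om),0)$ for $\hat\mu$-almost every $(\om,x)$.

Suppose not. Then there are $R$ and $\delta>0$ such that the set $B$ of pairs $(\om,x)$ which admit a change in $[-R,R]$ with gain larger than $\delta$ has positive measure. This set is measurable, because it is enough to try the points of a countable dense subset of $X$.

The Birkhoff averages of $f$ converge $\hat\mu$-almost everywhere. By \eqref{E:Mn} their limit is at most $m(f)$, and its integral is $m(f)$. So the limit equals $m(f)$ almost everywhere. The penalty vanishes on orbits. Therefore we can choose $(\om,x)$ such that \eqref{E:Mn} and Lemma \ref{L:penalty} hold at $\om$,
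$$
\sum_{j=0}^{n-1}h^f_{\theta^j\om}(x_j,x_{j+1})=n\,m(f)+o(n),
$$
and the $\hat F$-orbit of $(\om,x)$ visits $B$ with a frequency $\rho>0$.

Among the times of these visits in $(R,n-R)$, select $\rho n/(2R+2)-o(n)$ times with mutual distances at least $2R+2$. Make the corresponding change around each of them. These changes affect disjoint sets of terms of the sum. So the resulting sequence $y$ satisfies
$$
\sum_{j=0}^{n-1}h^f_{\theta^j\om}(y_j,y_{j+1})\ge n\Bigl[m(f)+\frac{\delta\rho}{2R+2}\Bigr]-o(n).
$$
This contradicts Lemma \ref{L:penalty} and \eqref{E:Mn}, and the claim follows.

Let $\psi(\om)$ be the coordinate $0$ of the unique ground state. By the claim, the conditional measure of $\mu$ on almost every fibre is the Dirac mass at $\psi(\om)$. Hence $\psi$ is measurable, it is a random fixed point, and $\mu=\mu_\psi$. \qed

\section{Pinning by a weak random field.}\label{PIN}

The following estimate involves no dynamics. The number $N$ in it does not depend on the chain, on the background field, or on the distances between the sites of $J$.

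\begin{Proposition}\label{P:main}
Let $\cK\subset C(X\times X)$ be compact and let $\delta>0$. Let $\nu$ be an absolutely continuous probability on $\R^q$ whose support has non-empty interior. There is an integer $N=N(\cK,\delta,\nu)\ge1$ with the following property.

Let $h$ be a chain and $b$ a field. Let $J\subset[-R,R]$ consist of $N$ negative and $N$ positive integers, with $h_j\in\cK$ for all $j\in J$. Put
$$
s_j=b_j+U_j\quad\text{for }j\in J\cup\{0\},\qquad s_j=b_j\quad\text{otherwise},
$$
where the $U_j$ are independent with law $\nu$. Then
$$
\operatorname{Prob}\bigl(D_R(h,s)>\delta\bigr)\le\delta .
$$
\end{Proposition}

We need three lemmas. Let $M$ be a bound for $\max g-\min g$ over $g\in\cK$.

\begin{Lemma}\label{L:pin}
Let $a<a'$ be integers in $[-R,R]$ with $h_a,h_{a'}\in\cK$. Let $I\subset(a,a']$ be a non-empty set of integers and let $\e>0$. Fix vectors $c_j\in\R^q$ for $a<j\le a'$. Then there are vectors $t_j$, $j\in I$, with $|t_j-c_j|\le\e$, for which the following holds.

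Suppose that two fields $s$ and $s'$ agree on $(a,a']$, and that
\begin{equation}\label{E:pin}
|s_j-t_j|\le 1/|I|\quad\text{for }j\in I,\qquad s_j=c_j\quad\text{for }j\in(a,a']\setminus I .
\end{equation}
Then all $x\in G_R(h,s)$ and $x'\in G_R(h,s')$ satisfy
$$
\sum_{j\in I}|\Phi(x_j)-\Phi(x'_j)|^2\le\frac{16(M+1)}{\e}.
$$
\end{Lemma}

\noindent{\bf Proof:}
For $y=(y_j)_{a<j\le a'}$ let
$$
W(y)=\sum_{a<j<a'}h_j(y_j,y_{j+1})+\sum_{a<j\le a'}\ip{c_j}{\Phi(y_j)} .
$$
Let $z$ maximize $W(y)+\frac\e2\sum_{j\in I}|\Phi(y_j)|^2$, and put $t_j=c_j+\e\,\Phi(z_j)$. For every $y$ we have
$$
W(z)-W(y)\ge\frac\e2\sum_{j\in I}\bigl(|\Phi(y_j)|^2-|\Phi(z_j)|^2\bigr),
$$
and therefore
\begin{equation}\label{E:exposed}
W(z)-W(y)+\sum_{j\in I}\ip{t_j-c_j}{\Phi(z_j)-\Phi(y_j)}\ge\frac\e2\sum_{j\in I}|\Phi(z_j)-\Phi(y_j)|^2 .
\end{equation}

Replace $x$ by $z$ on $(a,a']$. The gain differs from the left side of \eqref{E:exposed}, with $y=x$, in two ways. The terms $h_a$ and $h_{a'}$ contribute at least $-2M$. The vectors $s_j-t_j$ contribute at least $-2$, by \eqref{E:pin}. Since the gain is not positive,
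$$
\sum_{j\in I}|\Phi(z_j)-\Phi(x_j)|^2\le\frac{4(M+1)}\e .
$$
The same bound holds for $x'$, and the triangle inequality finishes the proof. \qed

\begin{Lemma}\label{L:exchange}
Let the fields $s$ and $s'$ differ only at the site $0$. Let $x\in G_R(h,s)$ and $x'\in G_R(h,s')$. Suppose that $-R\le l<0<r\le R$ and that
\begin{equation}\label{E:close}
|h_j(x_j,y)-h_j(x'_j,y)|\le\tau\qquad\text{for all }y\in X\text{ and }j\in\{l,r\}.
\end{equation}
Then $\ip{s_0-s'_0}{\Phi(x_0)-\Phi(x'_0)}\ge-4\tau$.
\end{Lemma}

\noindent{\bf Proof:}
Replace $x$ by $x'$ on $(l,r]$ and compute the gain for $s$. Replace $x'$ by $x$ on $(l,r]$ and compute the gain for $s'$. Neither gain is positive. In their sum the terms $h_j$ with $l<j<r$ cancel, and so do the field terms with $j\ne0$. What remains is
\begin{align*}
0\ge{}&-\ip{s_0-s'_0}{\Phi(x_0)-\Phi(x'_0)}\\
&+\sum_{j\in\{l,r\}}\bigl[h_j(x_j,x'_{j+1})-h_j(x'_j,x'_{j+1})+h_j(x'_j,x_{j+1})-h_j(x_j,x_{j+1})\bigr].
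\end{align*}
By \eqref{E:close}, the last sum is at least $-4\tau$. \qed

\begin{Lemma}\label{L:monotone}
Let $u\mapsto Y(u)$ be a set valued map with closed graph from $\R^q$ to the non-empty subsets of the unit ball of $\R^q$. Suppose that
$$
\ip{u-u'}{y-y'}\ge-4\tau\qquad\text{whenever }y\in Y(u),\ y'\in Y(u').
$$
Then for all $\delta,H>0$ the set $\{u\in[-H,H]^q\,|\,\diam Y(u)>\delta\}$ has Lebesgue measure at most $64\,q^2(2H)^{q-1}\tau/\delta^2$.
\end{Lemma}

\noindent{\bf Proof:}
Let $\gamma=\delta/\sqrt q$. Let $B_i$ be the set of $u$ for which the $i$-th coordinate has oscillation larger than $\gamma$ on $Y(u)$. The sets $B_1,\dots,B_q$ are Borel and cover $\{\diam Y>\delta\}$.

Fix a line parallel to the $i$-th axis, parametrized by its $i$-th coordinate $t$. Let $y^-(t)$ and $y^+(t)$ be the least and the greatest $i$-th coordinate of a point of $Y$ at $t$. By hypothesis,
$$
y^-(t')\ge y^+(t)-\gamma/2\qquad\text{if }\ t'-t\ge8\tau/\gamma .
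$$
Suppose that $t_1<\dots<t_n$ are points of $B_i$ on this line, with gaps at least $8\tau/\gamma$. Then $y^-(t_{k+1})\ge y^-(t_k)+\gamma/2$. Hence $2\ge y^+(t_n)-y^-(t_1)\ge n\gamma/2$, that is, $n\le4/\gamma$.

Taking a maximal such family, we cover the intersection of $B_i$ with the line by at most $4/\gamma$ intervals of length $16\tau/\gamma$. Its length is therefore at most $64\,q\,\tau/\delta^2$. Now use Fubini's theorem and sum over $i$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{P:main}:}

\smallskip
\noindent{\bf Step one:} We choose the constants.

Choose $H$ such that the complement of $[-H,H]^q$ has $\nu$-measure at most $\delta/4$. By absolute continuity, choose $\tau>0$ such that every set of Lebesgue measure at most $64q^2(2H)^{q-1}\tau/\delta^2$ has $\nu$-measure at most $\delta/4$.

Let $\overline B(c,\e)$ be a ball contained in the support of $\nu$. The family $\cK$ is equicontinuous and $\Phi^{-1}$ is uniformly continuous. So there is an integer $k$ such that, for all $x,x',y\in X$ and $g\in\cK$,
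\begin{equation}\label{E:k}
|\Phi(x)-\Phi(x')|^2\le\frac{16(M+1)}{\e k}\quad\Longrightarrow\quad|g(x,y)-g(x',y)|\le\tau .
\end{equation}
By compactness, the number
$$
p=\inf\{\nu(B(t,1/k))\,|\,t\in\overline B(c,\e)\}
$$
is positive. Choose $n\ge1$ with $(1-p^k)^n\le\delta/4$, and put $N=n(k+1)$.

\smallskip
\noindent{\bf Step two:} We find a pinned window on each side of $0$.

Divide the $N$ positive sites of $J$ into $n$ consecutive groups of $k+1$ sites, and do the same with the negative ones. For a given group let $a$ be its first site, $a'$ its last site, and $I$ the group without $a$. The window $(a,a']$ does not contain $0$, and its only random sites are those of $I$.

Apply Lemma \ref{L:pin} with $c_j=b_j+c$ for $j\in I$ and $c_j=b_j$ at the other sites of the window. The vectors $t_j$ are not random, and $t_j-b_j\in\overline B(c,\e)$. Call the group {\it pinned\/} if \eqref{E:pin} holds. This event depends only on the $U_j$ with $j\in I$, and it has probability at least $p^k$. Different groups give independent events. So, with probability at least $1-\delta/2$, there is a pinned group on each side of $0$.

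\smallskip
\noindent{\bf Step three:} We vary the field at $0$.

Fix values of $(U_j)_{j\in J}$ for which there is a pinned group on each side. Let $s(u)$ be the field obtained when $U_0=u$, and let
$$
Y(u)=\{\Phi(x_0)\,|\,x\in G_R(h,s(u))\}.
$$
Take $x\in G_R(h,s(u))$ and $x'\in G_R(h,s(u'))$. By Lemma \ref{L:pin}, each pinned group contains a site $j$ at which $x_j$ and $x'_j$ satisfy the left side of \eqref{E:k}. Since $h_j\in\cK$, we obtain sites $l<0<r$ which satisfy \eqref{E:close}.

By Lemma \ref{L:exchange}, the map $Y$ satisfies the hypothesis of Lemma \ref{L:monotone}. The choice of $H$ and $\tau$ then gives $\nu\{u\,|\,\diam Y(u)>\delta\}\le\delta/2$. Since $U_0$ is independent of $(U_j)_{j\in J}$, this and step two prove the proposition. \qed

\section{Maximizing measures for prevalent potentials.}\label{PREVALENT}

\noindent{\bf Proof of Theorem A:}
Let $Q$ be the probability on $\cB^q$ given by Proposition \ref{P:probe} below. Its image under $\xi\mapsto\ip\xi\Phi$ is a compactly supported probability on $\cE$.

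Fix $f\in\cE$ and choose $\alpha$ such that $\Hold_\alpha(f_\om)$ is integrable. Define $K$ by \eqref{E:K} with
$$
\ell(\om)=\Hold_\alpha(f_\om)+\sqrt q\,\Hold_\alpha(\Phi).
$$
This $\ell$ serves for all the potentials $g=f+\ip\xi\Phi$ with $|\xi|\le\sqrt q$. For these,
$$
G(h^g(\om),0)=G(h^f(\om),s^\xi(\om)).
$$
By Proposition \ref{P:probe}, for $Q$-almost every $\xi$ this set is a single point for almost every $\om$. Then $g\in\cG$ by Proposition \ref{P:ground}. By Lemma \ref{L:Gdelta}, $\cG\cap\cE$ is a $G_\delta$ subset of $\cE$. We have just shown that it is prevalent. Hence it is dense, and therefore residual.

[1] The admissible space $L^1(\Om,C^\alpha)$ is dense in $L^1(\Om,C(X))$. So the $G_\delta$ set $\cG$ is dense in $L^1(\Om,C(X))$.

[2] We use the locking perturbation of \cite{CLT} and \cite{YH}. Let $f$ belong to the dense set $\cG\cap L^\infty(\Om,C^\alpha)$, and let $\mu_\psi$ be its maximizing measure. For $\e>0$ let
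$$
f_\e(\om,x)=f(\om,x)-\e\,d(x,\psi(\om))^\alpha .
$$
If $\Hold_\alpha(g_\om)\le\e/2$ almost everywhere, then every $\mu\in\cM$ satisfies
$$
\int(f_\e+g)\,d\mu-\int(f_\e+g)\,d\mu_\psi\le-\frac\e2\int d(x,\psi(\om))^\alpha\,d\mu .
$$
So $\mu_\psi$ is the only maximizing measure on a neighbourhood of $f_\e$. Finally, $f_\e\to f$ as $\e\to0$. \qed

\begin{Proposition}\label{P:probe}
Suppose that $\PP$ is non-atomic. There is a compactly supported probability $Q$ on $\cB^q$, carried by $\{|\xi|\le\sqrt q\}$, with the following property. For every random coupling $h$ such that almost every $h_\om$ is H\"older,
$$
D(h(\om),s^\xi(\om))=0\qquad\text{for }(Q\times\PP)\text{-almost every }(\xi,\om).
$$
\end{Proposition}

\noindent{\bf Proof:}
Give $X\times X$ the maximum metric. For $k\ge1$ let
$$
\cK_k=\{g\in C(X\times X)\,|\,\|g\|_{C^0}+\Hold_{1/k}(g)\le k\}.
$$
These compact sets increase with $k$, and their union is the set of all H\"older functions. Let $\nu_k$ be the uniform probability on $[-2^{-k},2^{-k}]^q$. Put $N_k=N(\cK_k,1/k,\nu_k)$ and $R_k=2N_k$.

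\smallskip
\noindent{\bf Claim:} There are finitely many functions $\chi_{k,i}\in\cB$, with values in $[0,1]$ and with the sets $\{\chi_{k,i}>0\}$ disjoint for fixed $k$, and a set $\Om_k$ with $\PP(\Om_k)\ge1-1/k$, such that the following holds. For each $\om\in\Om_k$ there are {\it distinct\/} indices $i(j)$, $|j|\le R_k$, with $\chi_{k,i(j)}(\theta^j\om)=1$.
\smallskip

Since $\PP$ is ergodic and non-atomic, almost no point is periodic. Take an increasing sequence of finite partitions of $\Om$ which separates points. For almost every $\om$, the points $\theta^j\om$ with $|j|\le R_k$ eventually lie in distinct atoms. Choose a partition for which this happens outside a set of measure $1/(2k)$.

If $\cB=L^\infty(\Om)$, take the indicator functions of its atoms. If $\cB=C(\Om)$, take compact subsets of the atoms whose union has measure at least $1-1/(2k(2R_k+1))$. Then take continuous functions with disjoint supports which equal $1$ on these compact sets. This proves the claim.

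Let $U=(U_{k,i})$ be independent vectors, where $U_{k,i}$ has law $\nu_k$, and define
$$
\xi_U=\sum_{k\ge1}\sum_iU_{k,i}\,\chi_{k,i}.
$$
The $k$-th term has norm at most $2^{-k}\sqrt q$ at every point. So $U\mapsto\xi_U$ is a continuous map from a compact product of cubes into $\cB^q$, and $|\xi_U|\le\sqrt q$. Let $Q$ be the law of $\xi_U$. It does not depend on $h$.

Now fix $h$. Then $p_k=\PP\{h_\om\notin\cK_k\}$ tends to $0$. Let $\Om'_k$ be the set of $\om\in\Om_k$ for which each of the intervals $[-R_k,-1]$ and $[1,R_k]$ contains at least $N_k$ sites $j$ with $h_{\theta^j\om}\in\cK_k$. By Markov's inequality,
$$
\PP(\Om'_k)\ge1-1/k-4p_k .
$$

Fix $\om\in\Om'_k$, and let $J$ consist of $N_k$ such sites on each side of $0$. Condition on all coordinates of $U$ except the $U_{k,i(j)}$ with $j\in J\cup\{0\}$. Since the indices $i(j)$ are distinct, the restriction of the field $s^{\xi_U}(\om)$ to $[-R_k,R_k]$ has the form required in Proposition \ref{P:main}, with $\nu=\nu_k$. The remaining variables also affect the field outside $[-R_k,R_k]$, but $D_{R_k}$ does not depend on those sites. Since $D\le D_{R_k}$, we get
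$$
Q\{\xi\,|\,D(h(\om),s^\xi(\om))>1/k\}\le1/k .
$$
Integrating in $\om$,
$$
(Q\times\PP)\{D>1/k\}\le2/k+4p_k\longrightarrow0 .
$$
The sets $\{D>1/k\}$ increase to $\{D>0\}$, which is therefore a null set. \qed

\medskip
\noindent{\bf Proof of Theorem B:}
The new base is ergodic, being the product of an ergodic system and a Bernoulli shift. The shadowing property persists. Let $\nu$ be supported in $\{|u|\le H\}$. Choose $\alpha$ such that $\Hold_\alpha(f_\om)$ is integrable, and define $K$ and $h^f$ using
$$
\ell(\om)=\Hold_\alpha(f_\om)+H\,\Hold_\alpha(\Phi).
$$
Choose one of the compact sets $\cK=\cK_k$ above such that $\PP\{h^f_\om\in\cK\}>0$. For almost every $\om$ we have $h^f_{\theta^j\om}\in\cK$ for infinitely many positive and infinitely many negative $j$.

Fix such an $\om$ and $\delta>0$. Choose $J$ and $R$ as in Proposition \ref{P:main}, and condition on the $s_j$ with $j\notin J\cup\{0\}$. We obtain
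$$
\nu^\Z\{s\,|\,D(h^f(\om),s)>\delta\}\le\delta .
$$
Since $\delta$ is arbitrary, $D(h^f(\om),s)=0$ for almost every $(\om,s)$. Now apply Proposition \ref{P:ground} over the new base. \qed

\section{Smooth dependence on the base.}\label{SMOOTH}

\noindent{\bf Proof of Proposition D:}
Let $\theta\om=\om+a$, let $O=\{1/3,2/3\}$, and let $f(\om,x)=-d(x,O)$. Given $g\in C^k(S^1,\operatorname{Lip}(S^1))$, put
$$
g_\pm(\om)=\tfrac12\bigl[g(\om,\tfrac13)\pm g(\om,\tfrac23)\bigr],\qquad c=\int g_+\,d\om .
$$
Since $a$ is Diophantine, the numbers $|e^{2\pi ina}\pm1|^{-1}$, $n\ne0$, grow at most polynomially. So, for $k$ large, Fourier series give continuous solutions of
$$
u_+\circ\theta-u_+=g_+-c,\qquad-u_-\circ\theta-u_-=g_-,
$$
which are bounded by a constant times $\|g\|$.

Fix a Lipschitz function $\varphi$ with $\varphi(1/3)=1$ and $\varphi(2/3)=-1$. Put $u(\om,x)=u_+(\om)+u_-(\om)\varphi(x)$. The function $g-c-u\circ F+u$ vanishes on $S^1\times O$. If $\|g\|$ is small, its Lipschitz constant in $x$ is at most $1/2$. Hence, for all $\mu\in\cM$,
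$$
\int(f+g)\,d\mu\le c-\frac12\int d(x,O)\,d\mu ,
$$
with equality when $\mu$ is carried by $S^1\times O$. So the maximizing measures are the invariant measures on $S^1\times O$. There $F$ is a minimal translation of the group $S^1\times\Z/2\Z$. Its only invariant probability is the Haar measure, which has two atoms on each fibre. \qed

\section{Kicked Lagrangians.}\label{KICK}

\noindent{\bf Proof of Theorem A1:}
The time one action $A$ of a Tonelli Lagrangian on a closed connected manifold is Lipschitz (see \cite{Fa}). For $V\in\cE$ define the random coupling
$$
h^V_\om(x,y)=V(\om,x)-A(x,y).
$$
It is H\"older for almost every $\om$, and its ground states with zero field are the global minimizers. Let
$$
\Gamma(V)=\int D(h^V(\om),0)\,d\PP(\om).
$$
We have to show that $\{\Gamma=0\}$ is residual and prevalent.

If $V_n\to V$ in $L^1(\Om,C(X))$, then along a subsequence the chains $h^{V_n}(\om)$ converge to $h^V(\om)$ for almost every $\om$. Since $D$ is bounded and upper semicontinuous, Fatou's lemma shows that $\Gamma$ is upper semicontinuous. So $\{\Gamma=0\}$ is a $G_\delta$ subset of $\cE$.

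By Proposition \ref{P:probe}, for every $V\in\cE$ we have $\Gamma(V+\ip\xi\Phi)=0$ for $Q$-almost every $\xi$. Thus $\{\Gamma=0\}$ is prevalent. Hence it is dense, and therefore residual. \qed

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman \& J. Wehr. {\it Rounding effects of quenched randomness on first-order phase transitions.} Comm. Math. Phys. {\bf 130} (1990), 489--528.

\bibitem{Ar} L. Arnold. Random Dynamical Systems. Springer (1998).

\bibitem{CLTZ} D. Cheng, Z. Li, D. Tang \& Y. Zhang. {\it Ergodic optimization for random dynamical systems.} arXiv:2612.44331.

\bibitem{Co} G. Contreras. {\it Ground states are generically a periodic orbit.} Invent. Math. {\bf 205} (2016), 383--412.

\bibitem{CLT} G. Contreras, A. Lopes \& Ph. Thieullen. {\it Maximizing measures for expanding transformations.} Preprint (1998), posted on arXiv in 2013.

\bibitem{Cr} H. Crauel. Random Probability Measures on Polish Spaces. Taylor \& Francis (2002).

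\bibitem{EKMS} W. E, K. Khanin, A. Mazel \& Ya. Sinai. {\it Invariant measures for Burgers equation with stochastic forcing.} Ann. of Math. {\bf 151} (2000), 877--960.

\bibitem{Fa} A. Fathi. Weak KAM Theorem in Lagrangian Dynamics. Lecture notes (2008).

\bibitem{GSZ} R. Gao, W. Shen \& R. Zhang. {\it Typicality of periodic optimization over an expanding circle map.} Preprint (2025).

\bibitem{HKL} Z. Hao, I. Koval \& Z. Li. {\it Prevalence of the periodicity of maximizing measures.} arXiv:2611.34744.

\bibitem{HLL} W. Huang, Z. Lian \& K. Lu. {\it Ergodic theory of random Anosov systems mixing on fibers.} Preprint (2016).

\bibitem{HLMXZ} W. Huang, Z. Lian, X. Ma, L. Xu \& Y. Zhang. {\it Ergodic optimization theory for a class of typical maps.} arXiv:1904.01915.

\bibitem{HO} B. Hunt \& E. Ott. {\it Optimal periodic orbits of chaotic systems.} Phys. Rev. Lett. {\bf 76} (1996), 2254--2257.

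\bibitem{HSY} B. Hunt, T. Sauer \& J. Yorke. {\it Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces.} Bull. Amer. Math. Soc. {\bf 27} (1992), 217--238.

\bibitem{IK} R. Iturriaga \& K. Khanin. {\it Burgers turbulence and random Lagrangian systems.} Comm. Math. Phys. {\bf 232} (2003), 377--428.

\bibitem{Ma} R. Ma\~n\'e. {\it Generic properties and problems of minimizing measures of Lagrangian systems.} Nonlinearity {\bf 9} (1996), 273--310.

\bibitem{Mo} I. Morris. {\it Prevalent uniqueness in ergodic optimisation.} Proc. Amer. Math. Soc. {\bf 149} (2021), 1631--1639.

\bibitem{R} R. Rockafellar. Convex Analysis. Princeton Univ. Press (1970).

\bibitem{ST} X. Su \& Ph. Thieullen. {\it Lipschitz sub-actions for locally maximal hyperbolic sets of a $C^1$ map.} Discrete Contin. Dyn. Syst. {\bf 44} (2024).

\bibitem{YH} G. Yuan \& B. Hunt. {\it Optimal orbits of hyperbolic systems.} Nonlinearity {\bf 12} (1999), 1207--1224.

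\bibitem{Z} E. Zarantonello. {\it Dense single-valuedness of monotone operators.} Israel J. Math. {\bf 15} (1973), 158--166.

\end{thebibliography}
\end{document}
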